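\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathcal Z}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\let\epsilon\varepsilon

\begin{document}

\title[Subsequence splitting]{Subsequence splitting in non-commutative spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a von Neumann algebra with a faithful normal semi-finite trace $\tau$, and let $E$ be any symmetric quasi-Banach function space. We prove that the Kadec-Pe\l czy\'nski subsequence decomposition holds in $E(\M,\tau)$ if and only if this space does not contain $c_0$. No convexity or lower estimate is assumed. More generally, we characterize the quasi-Banach bimodules of measurable operators in which the decomposition holds, and show that a single maximal abelian subalgebra decides the question. Over an arbitrary von Neumann algebra, we obtain the decomposition in every order continuous quasi-Banach bimodule with non-trivial lower estimates. For Banach bimodules over factors of type III$_\lambda$, $0<\lambda\le1$, with separable predual, these estimates are also necessary.
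\end{abstract}

\maketitle

\section{Introduction}

A method going back to Kadec and Pe\l czy\'nski \cite{KP} shows that, along a subsequence, a bounded sequence in $L^p[0,1]$, $1\le p<\infty$, is the sum of an equi-integrable sequence and a disjoint one. This splitting property can fail in reflexive Banach lattices \cite{FGJ}. Weis \cite{W} characterized the Banach lattices that have it, and found among them all order continuous rearrangement invariant spaces with the Fatou property.

For symmetric spaces of operators, a version for finite traces is due to Sukochev \cite{S1}. Randrianantoanina \cite[Theorems 3.1 and 3.7]{R1} proved the splitting property of $E(\M,\tau)$ for all semi-finite traces when $E$ is order continuous, is $\alpha$-convex with constant $1$, and has a lower $q$-estimate with constant $1$. He also proved it for Haagerup $L^p$-spaces \cite{R2}. Raynaud and Xu \cite{RX} recovered the latter result by ultrapowers and studied one-sided forms of equi-integrability.

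There are related results without lower estimates. For separable Banach spaces $E$ with the Fatou property, Dodds, Dodds and Sukochev \cite{DDS} gave a decomposition into an equimeasurable part and a part that is null in measure. The splitting property for this class is stated in \cite[Corollary 3.8]{R1}, but see Remarks~\ref{rem}(2). For ideals of compact operators there is Arazy's decomposition \cite{Ar}, which Huang, Sukochev and Yu \cite[Appendix A]{HSY} recently extended to ideals associated with quasi-Banach sequence spaces not containing $c_0$.

The purpose of this paper is to replace these sufficient conditions by exact ones, and to remove the assumption of symmetry. Theorem~\ref{main} characterizes the splitting property among all quasi-Banach bimodules $X$ of $\tau$-measurable operators. The only obstruction is a family of copies of $\ell^\infty_n$ in which each coordinate stays order bounded. This is a non-commutative and non-locally convex counterpart of Weis's theorem. It follows that $X$ has the splitting property exactly when its intersection with one maximal abelian subalgebra has it, provided the trace is semi-finite on that subalgebra. For symmetric spaces the result is
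\[
E(\M,\tau)\text{ has the splitting property}
\iff c_0\not\hookrightarrow E(\M,\tau),
\]
for every quasi-Banach $E$ and every $(\M,\tau)$. The decomposition obtained is also finer than that of \cite{R1}, since it controls the left and right sides separately.

We then turn to abstract bimodules over arbitrary von Neumann algebras. Theorem~\ref{general} shows that lower estimates, with any constant, suffice for the splitting of an order continuous bimodule. This includes the Haagerup $L^p$-spaces. It also shows that for Banach bimodules over factors of type III$_\lambda$, $\lambda>0$, with separable predual, the lower estimates cannot be dropped.

Our references are \cite{KR,T} for von Neumann algebras and \cite{DPS,FK} for measurable operators. Statements in \cite{R1} are numbered as in its arXiv version.

\section{Definitions and preliminary facts}

For the moment $\M$ is any von Neumann algebra, with norm $\|\cdot\|_\infty$. We write $e^\perp=\one-e$ for a projection $e$, and $e^h(\cdot)$ for the spectral measure of a self-adjoint operator $h$. The non-zero $\sigma$-finite projections are the supports of normal states, and countable joins of them are $\sigma$-finite. If a normal state $\varphi$ has support $s$, a bounded sequence $(a_n)$ in $s\M s$ tends to $0$ strongly if and only if $\varphi(a_n^*a_n)\to0$.

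\begin{definition}
A \emph{quasi-Banach bimodule} over $\M$ is a quasi-Banach space $X$ that is a unital $\M$-bimodule with
\[
\|axb\|\le\|a\|_\infty\|x\|\,\|b\|_\infty\qquad(a,b\in\M,\ x\in X).
\]
It is \emph{order continuous} if $\|e_ix\|+\|xe_i\|\to0$ for all $x\in X$ and all nets of projections $e_i\downarrow0$.
\end{definition}

By the Aoki-Rolewicz theorem \cite[Theorem 1.3]{KPR}, for some $0<\alpha\le1$ the expression $\inf\{(\sum\|x_i\|^\alpha)^{1/\alpha}:x=\sum_{i=1}^n x_i\}$ is an equivalent quasi-norm. It still satisfies the bimodule inequality, and the properties studied below are unaffected by the change. We therefore assume throughout that
\[
\|x+y\|^\alpha\le\|x\|^\alpha+\|y\|^\alpha .
\]

The first notion in the next definition is that of \cite{R1}. For the other two, compare \cite{RX}.

\begin{definition}
A bounded set $K\subset X$ is \emph{equi-integrable} if $\sup_{x\in K}\|p_kxp_k\|\to0$ for every sequence of projections $p_k\downarrow0$. It is \emph{left} (resp.\ \emph{right}) \emph{equi-integrable} if this holds with $p_kx$ (resp.\ $xp_k$) in place of $p_kxp_k$.
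\end{definition}

\begin{definition}\label{split}
The bimodule $X$ has the \emph{splitting property} if every bounded sequence has a subsequence $x_{n_k}=y_k+z_k$, where $\{y_k\}$ is equi-integrable and $z_k=e_kz_ke_k$ for mutually orthogonal projections $e_k$.

It has the \emph{strong splitting property} if for every bounded sequence there are a subsequence $(x_{n_k})$ and projections $p_k\downarrow0$ such that, both for $f_k=p_k$ and for $f_k=p_k-p_{k+1}$, the set $\{f_k^\perp x_{n_k}\}$ is left equi-integrable and the set $\{x_{n_k}f_k^\perp\}$ is right equi-integrable.
\end{definition}

The second property implies the first. Indeed, put
\[
z_k=f_kx_{n_k}f_k,\qquad y_k=f_k^\perp x_{n_k}+f_kx_{n_k}f_k^\perp .
\]
Then $\{y_k\}$ is equi-integrable and $f_ky_kf_k=0$. The two choices of $f_k$ give the conclusions of Theorems 3.1 and 3.7 of \cite{R1} respectively.

We begin with a variant of the non-commutative Egoroff theorem (cf.\ \cite[Section II.4]{T}).

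\begin{lemma}\label{egoroff}
If $\M$ is $\sigma$-finite and $a_n\to0$ strongly in $\M$, there are a subsequence and projections $p_k\downarrow0$ with $\|a_{n_k}p_k^\perp\|_\infty\le2^{-k}$.
\end{lemma}

\begin{proof}
Represent $\M$ on a Hilbert space $H$ with a separating vector $\xi$, and choose $n_k$ with $\|a_{n_k}\xi\|\le8^{-k}$. The operator $T\eta=(4^ka_{n_k}\eta)_k$ from $H$ to $\ell^2(H)$ is closed on its maximal domain, which contains the dense subspace $\M'\xi$. Unitaries of $\M'$ preserve this domain and the value of $\|T\eta\|$. Hence $|T|$ is affiliated with $\M$. Put $p_k=e^{|T|}(2^k,\infty)$. For $\eta\in p_k^\perp H$ we have $4^k\|a_{n_k}\eta\|\le\|T\eta\|\le2^k\|\eta\|$.
\end{proof}

\begin{proposition}\label{null}
Let $K\subset X$ be bounded, let $s$ be a $\sigma$-finite projection, and let $a_n,b_n\to0$ strongly in $\M$.
\begin{itemize}
\item[(i)] If $\sup_K\|p_kxp_k\|\to0$ whenever $s\ge p_k\downarrow0$, then\\ $\sup_K\|a_nsxsb_n^*\|\to0$.
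\item[(ii)] If $\sup_K\|p_kx\|\to0$ whenever $s\ge p_k\downarrow0$, then $\sup_K\|a_nsx\|\to0$. The same holds on the right, for $xp_k$ and $xsb_n^*$.
\end{itemize}
\end{proposition}

\begin{proof}
Since the hypotheses pass to subsequences, it suffices to get the conclusion along some subsequence. Apply Lemma~\ref{egoroff} in $s\M s$ to $(sa_n^*a_ns+sb_n^*b_ns)^{1/2}$. After relabelling, there are projections $s\ge p_n\downarrow0$ such that $a_n(s-p_n)$ and $b_n(s-p_n)$ tend to $0$ in operator norm. Then (i) follows from
\[
a_nsxsb_n^*=a_n(s-p_n)xsb_n^*+a_np_nx(s-p_n)b_n^*+a_np_nxp_nb_n^*,
\]
and (ii) from $a_nsx=a_n(s-p_n)x+a_np_nx$.
\end{proof}

\begin{corollary}\label{oc}
Let $X$ be order continuous. Every countable set $K\subset X$ lies in $sXs$ for some $\sigma$-finite $s$. If $K$ is bounded, each kind of equi-integrability of $K$ can be tested on projections below $s$, and implies the corresponding conclusion of Proposition~\ref{null} with $s$ omitted. In particular, $\|a_nx\|\to0$ whenever $x\in X$ and $a_n\to0$ strongly.
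\end{corollary}

\begin{proof}
The $\sigma$-finite projections form a net increasing to $\one$. So for $x\in X$ there are $\sigma$-finite $s_n$ with $\|s_n^\perp x\|+\|xs_n^\perp\|\to0$, and their join $s$ satisfies $x=sxs$. Take a further countable join and use Proposition~\ref{null}.
\end{proof}

The next result allows us to work on one side at a time.

\begin{proposition}\label{assemble}
Let $X$ be order continuous, let $s$ be $\sigma$-finite, and let $(x_n)$ be bounded in $sXs$. Suppose that $r_n,r_n'\le s$ are projections tending strongly to $0$, that $\{(\one-r_n)x_n\}$ is left equi-integrable, and that $\{x_n(\one-r'_n)\}$ is right equi-integrable. Then $(x_n)$ has a subsequence as required in the strong splitting property.
\end{proposition}

\begin{proof}
By Lemma~\ref{egoroff}, applied in $s\M s$ to $(r_n+r_n')^{1/2}$, we may assume that there are projections $p_n\downarrow0$ with $\|r_np_n^\perp\|_\infty+\|r'_np_n^\perp\|_\infty\to0$. By order continuity, after thinning out all the sequences together we also have $\|p_{n+1}x_n\|+\|x_np_{n+1}\|\to0$. Now
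\[
p_n^\perp x_n-r_n^\perp x_n=p_n^\perp r_nx_n-p_n(r_n^\perp x_n)\longrightarrow0,
\]
and $(p_n-p_{n+1})^\perp x_n-p_n^\perp x_n=p_{n+1}x_n\to0$. In an order continuous bimodule, adding a norm null sequence preserves left equi-integrability. The right side is symmetric.
\end{proof}

For the remainder of this section, $\tau$ is a faithful normal semi-finite trace on $\M$. We write $\tM$ for the algebra of $\tau$-measurable operators and $\mu_t(x)$ for the generalized singular values. A bounded sequence in $\M$ with $\|a_n\|_2^2=\tau(a_n^*a_n)\to0$ tends strongly to $0$.

A \emph{bimodule of measurable operators} is a quasi-Banach bimodule $X\subset\tM$ on which $\M$ acts by multiplication. Let $X$ be one. Polar decomposition shows that $x^*$ and $|x|$ belong to $X$ with $x$ and have the same quasi-norm. If $y\in\tM$ and $0\le y\le x\in X$, then $y=axa^*$ for a contraction $a\in\M$, so $y\in X$ and $\|y\|\le\|x\|$. Similarly, $e\precsim f\in X$ implies $e\in X$ and $\|e\|\le\|f\|$ for projections. We recall that
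\begin{equation}\label{kap}
e\vee f-f\precsim e,\qquad e-e\wedge f\precsim f^\perp .
\end{equation}
Limits in $X$ will be identified by the continuity of right multiplication and the following fact: if $w,w'\in\tM$ and $we=w'e$ for a family of projections $e$ with supremum $\one$, then $w=w'$.

A \emph{symmetric quasi-Banach function space} is a non-zero quasi-Banach space $E$ of measurable functions on $\R^+$, with finite decreasing rearrangements, such that $\mu(g)\le\mu(f)$ and $f\in E$ imply $g\in E$ and $\|g\|_E\le\|f\|_E$. The space $E(\M,\tau)=\{x\in\tM:\mu(x)\in E\}$ is complete for the quasi-norm $\|\mu(x)\|_E$ \cite{S2}. It is thus a bimodule of measurable operators, and it contains all projections of finite trace.

We need the following substitute for the H\"older-type inequality used in \cite[Section 2]{R1}.

\begin{proposition}\label{cs}
Put $\kappa=4^{1/\alpha}$. For $0\le x\in X$ and $b\in\M$,
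\[
\|xb\|^2\le\kappa\,\|x\|\,\|b^*xb\| .
\]
\end{proposition}

\begin{proof}
Let $xb=v|xb|$ be the polar decomposition and let $t>0$. Expanding $(tv-t^{-1}b)^*x(tv-t^{-1}b)\ge0$ gives $2|xb|\le t^2v^*xv+t^{-2}b^*xb$. Hence $\|xb\|^\alpha\le t^{2\alpha}\|x\|^\alpha+t^{-2\alpha}\|b^*xb\|^\alpha$. Take the infimum over $t$.
\end{proof}

\begin{lemma}\label{trace}
Let $g\in X$ be a projection of finite trace. For each $\delta>0$ there is $\eta>0$ such that every projection $r\le g$ with $\|r\|\le\eta$ has $\tau(r)\le\delta$.
\end{lemma}

\begin{proof}
Otherwise there are $r_n\le g$ with $\tau(r_n)>\delta$ and $\sum\|r_n\|^\alpha<\infty$. By \eqref{kap}, $R_m=\bigvee_{n\ge m}r_n$ is the strong sum of orthogonal projections $d_n\precsim r_n$, $n\ge m$. The series $\sum d_n$ converges in $X$, necessarily to $R_m$. Thus $\|R_m\|^\alpha\le\sum_{n\ge m}\|r_n\|^\alpha\to0$, and $\bigwedge R_m=0$. But $\tau(\bigwedge R_m)\ge\delta$ because $\tau(g)<\infty$.
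\end{proof}

\begin{lemma}\label{notoc}
If $X$ is not order continuous, there are $0\le x\in X$ and orthogonal projections $d_j\in X$ of finite trace, commuting with $x$, such that $xd_j\in\M$ and $\inf_j\|xd_j\|>0$.
\end{lemma}

\begin{proof}
Assume there are no such $x$ and $(d_j)$. Let $g\in X$ be a projection of finite trace. A sequence of projections $g\ge R_m\downarrow0$ is Cauchy in $X$, since otherwise $x=g$ and suitable differences of the $R_m$ contradict the assumption. Its limit $w$ satisfies $wR_m^\perp=0$ for all $m$, so $w=0$. Applying this to $R_m=\bigvee_{n\ge m}r_n$ when $\sum\tau(r_n)<\infty$, we see that $\|r\|\to0$ as $\tau(r)\to0$, for projections $r\le g$.

Let $e_i\downarrow0$ and $\theta>0$. The projections $r_i=e^{|e_ig|}(\theta,\infty)\le g$ satisfy $\tau(r_i)\le\theta^{-2}\tau(ge_ig)\to0$, and $|e_ig|\le\theta g+r_i$. As $\theta$ is arbitrary, $\|ge_i\|=\|e_ig\|\to0$.

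Now let $y\in X$ and put $x=\sum_{m\in\mathbb Z}2^me^{|y|}(2^{m-1},2^m]\le2|y|$. Then $x\in X$ and $y=ax$ for some $a\in\M$. Decomposing the spectral projections, write $x=\sum_\gamma\lambda_\gamma g_\gamma$ with $\lambda_\gamma>0$ and orthogonal projections $g_\gamma\in X$ of finite trace. The net of finite partial sums is Cauchy in $X$. Otherwise there would be disjoint finite sets $F_j$ for which $d_j=\sum_{\gamma\in F_j}g_\gamma$ contradict the assumption. The limit of this net is $x$. So $y$ is a limit of elements $bg$, with $b\in\M$ and $g\in X$ a projection of finite trace. Therefore $\|ye_i\|\to0$. Taking adjoints, $X$ is order continuous.
\end{proof}

Fix a maximal abelian $*$-subalgebra $\A\subset\M$ on which $\tau$ is semi-finite. Any maximal abelian $*$-subalgebra containing a partition of $\one$ into projections of finite trace will do. Put $X_\A=X\cap\widetilde\A$. This is the set of elements of $X$ commuting with $\A$, so it is closed in $X$. It is a bimodule of measurable operators over $\A$, that is, a quasi-Banach lattice of measurable functions.

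Equivalent finite projections have equivalent complements \cite[Proposition V.1.38]{T}. Applied in $b'\M b'$, this gives the following rule for projections $a\le b$ and $a'\le b'$:
\begin{equation}\label{cancel}
a\sim a'\text{ finite and }b\precsim b'\quad\Longrightarrow\quad b-a\precsim b'-a'.
\end{equation}
The next lemma belongs to the comparison theory developed by Kadison \cite{Ka}. We prove the form we need.

\begin{lemma}\label{masa}
Let $e\in\M$ and $f\in\A$ be projections with $\tau(e)<\infty$ and $e\precsim f$. Then $e$ is equivalent to a subprojection of $f$ in $\A$.
\end{lemma}

\begin{proof}
It suffices to find, when $e\ne0$, a non-zero $f'\le f$ in $\A$ with $f'\precsim e$. Indeed, take a maximal family of pairs $e_i\sim f_i$ of non-zero projections, with the $e_i\le e$ orthogonal and the $f_i\le f$ orthogonal and in $\A$. By \eqref{cancel}, $e-\sum e_i\precsim f-\sum f_i$, so maximality will force $e=\sum e_i$.

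Let $\Z\subset\A$ be the center of $\M$, and let $c(\cdot)$ denote central support. Choose a non-zero $f_0\le fc(e)$ in $\A$ of finite trace. On $\Z$, the functional $\tau(f_0\,\cdot)$ is absolutely continuous with respect to $\tau(e\,\cdot)$. By the Radon-Nikodym theorem, after cutting $f_0$ by a central projection we may assume that, for some $N$, $\tau(f_0z)\le N\tau(ez)$ for all central projections $z$.

Suppose a non-zero $f_k\le f_0$ in $\A$ has been chosen. If $f_k$ is abelian, then $f_k\precsim e$ because $c(f_k)\le c(e)$ \cite[Proposition 6.4.6]{KR}, and we are done. If not, the maximal abelian subalgebra $\A f_k$ of $f_k\M f_k$ contains a projection $a\notin\Z f_k$. Then $c(a)c(f_k-a)\ne0$. By the comparison theorem, a non-zero central portion $f_{k+1}$ of $a$ or of $f_k-a$ satisfies $f_{k+1}\precsim f_k-f_{k+1}$.

If the process continues until $2^k>N$, then $\tau(f_kz)\le2^{-k}N\tau(ez)$ for all central projections $z$. Choose $z$ with $ez\precsim f_kz$ and $f_kz^\perp\precsim ez^\perp$. The inequality forces $ez=f_kz=0$. Hence $f_k\precsim e$.
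\end{proof}

We can now describe the obstruction to splitting. It is modelled on the conditions of Weis \cite{W}.

\begin{definition}
A \emph{dominated array} in $X$ is a family $(x_{j,n})_{1\le j\le n<\infty}$ of positive elements such that:
\begin{itemize}
\item[(a)] $x_{i,n}x_{j,n}=0$ for $i\ne j$;
\item[(b)] $\inf_{j,n}\|x_{j,n}\|>0$ and $\sup_n\|\sum_{j\le n}x_{j,n}\|<\infty$;
\item[(c)] for each $j$ there is $u_j\in X$ with $x_{j,n}\le u_j$ for all $n\ge j$.
\end{itemize}
The array is \emph{reduced} if one can take $u_j=t_jg_j$, with $t_j>0$ and $(g_j)$ an increasing sequence of projections of finite trace in $X$. A sequence $(w_j)$ is a \emph{disjoint $c_0$-sequence} if $x_{j,n}=w_j$ defines a dominated array.
\end{definition}

A disjoint $c_0$-sequence is equivalent to the unit vector basis of $c_0$, as one sees by multiplying by linear combinations of the supports of its terms.

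\section{Kadec-Pe\l czy\'nski theorem for spaces of measurable operators}

We keep the notation $(\M,\tau)$ and $\A$ of the preceding section. Our principal result reads as follows.

\begin{theorem}\label{main}
For a quasi-Banach bimodule $X$ of measurable operators, the following are equivalent, and they imply that $X$ is order continuous:
\begin{itemize}
\item[(i)] $X$ has the splitting property;
\item[(ii)] $X$ has the strong splitting property;
\item[(iii)] $X$ contains no dominated array;
\item[(iv)] the lattice $X_\A$ has the splitting property over $\A$.
\end{itemize}
If $X=E(\M,\tau)$ for a symmetric quasi-Banach function space $E$, they are also equivalent to each of:
\begin{itemize}
\item[(v)] $X$ has no subspace isomorphic to $c_0$;
\item[(vi)] $X$ contains no disjoint $c_0$-sequence.
\end{itemize}
\end{theorem}

The proof consists of five lemmas. Symmetry enters only in the last two.

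\begin{lemma}\label{necessity}
If $X$ has the splitting property, then it is order continuous and contains no dominated array.
\end{lemma}

\begin{proof}
Suppose $X$ is not order continuous, and take $x$ and $(d_j)$ from Lemma~\ref{notoc}. Split the constant sequence as $x=y_k+z_k$ with $z_k=e_kz_ke_k$. Then $xe_1^\perp=y_1e_1^\perp$ and $xe_1=y_2e_1$, so
\[
xd_j=d_jxd_j=d_jy_1(d_je_1^\perp)^*+d_jy_2(d_je_1)^* .
\]
The sequences $d_j$, $d_je_1$ and $d_je_1^\perp$ tend strongly to $0$. Their right supports have finite trace, hence lie below one $\sigma$-finite projection. Proposition~\ref{null}(i) gives $\|xd_j\|\to0$, a contradiction.

Next suppose $(x_{j,n})$ is a dominated array. Put $x_n=\sum_{j\le n}x_{j,n}$ and split $x_{n_k}=y_k+z_k$ with $z_k=e_kz_ke_k$. By Proposition~\ref{cs},
\[
\|x_{j,n}e_k\|^2\le\kappa\|u_j\|\,\|e_ku_je_k\| .
\]
For fixed $j$ the right side tends to $0$ as $k\to\infty$. We can therefore choose $J_k\le n_k$ with $J_k\to\infty$ and $\max_{j\le J_k}\|x_{j,n_k}e_k\|\to0$.

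Let $\varphi$ be a normal state whose support dominates the supports of all the $x_n$. By orthogonality, one of the elements $x_{j,n_k}$, $j\le J_k$, has a support $s_k$ with $\varphi(s_k)\le1/J_k$. Call this element $w_k$. Since $w_k=s_kx_{n_k}=w_ks_k$,
\[
w_k=w_ke_ks_k+s_kx_{n_k}e_k^\perp s_k
=w_ke_ks_k+s_ky_k(s_ke_k^\perp)^* .
\]
Both $s_k$ and $s_ke_k^\perp=s_k-s_ke_k$ tend strongly to $0$. Corollary~\ref{oc} now gives $\|w_k\|\to0$, contrary to (b).
\end{proof}

The next lemma is the main step. One difficulty is that diagonal projections $x\mapsto\sum d_jxd_j$ need not be uniformly bounded on a quasi-Banach bimodule. We will select the $d_j$ so that the off-diagonal terms are summable.

\begin{lemma}\label{sufficiency}
If $X$ contains no reduced dominated array, then it has the strong splitting property.
\end{lemma}

\begin{proof}
First, $X$ is order continuous. Otherwise Lemma~\ref{notoc} provides the reduced array $x_{j,n}=xd_j$, with $g_j=d_1+\dots+d_j$.

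Let $(x_n)$ lie in the unit ball of $X$. The spectral projections of $|x_n|$ and $|x_n^*|$ for the intervals $(1/m,\infty)$ belong to $X$ and are $\sigma$-finite. Each is thus a countable sum of projections of finite trace. Taking finite joins of all these and using \eqref{kap}, we get projections $g_k\in X$ of finite trace such that $g_k\uparrow s$ and $x_n\in sXs$ for all $n$.

We claim that every sequence $(h_n)$ of positive elements in the unit ball of $sXs$ has a subsequence for which there are projections $r_n\le s$, tending strongly to $0$, with $\{h_nr_n^\perp\}$ right equi-integrable. The lemma follows from this claim. Apply it to $|x_n|$ and then to $|x_n^*|$, take adjoints in the second case, and use the polar decompositions $x_n=v_n|x_n|=|x_n^*|v_n$. This yields the hypotheses of Proposition~\ref{assemble}.

To prove the claim, put
\[
f_{k,n}=g_k\wedge e^{h_n}[0,t_k],
\]
where $0<t_1<t_2<\cdots$. By \eqref{kap}, $g_k-f_{k,n}\precsim e^{h_n}(t_k,\infty)\le h_n/t_k$. So by Lemma~\ref{trace} the $t_k$ can be chosen such that
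\begin{equation}\label{small}
\tau(g_k-f_{k,n})\le1/k\qquad\text{for all }k,n.
\end{equation}
The projections $f_{k,n}$ increase with $k$. Moreover, every projection $d\le f_{k,n}$ satisfies
\begin{equation}\label{bounded}
\|h_nd\|_\infty\le t_k,\qquad h_nd=h_ndg_k .
\end{equation}
After passing to a subsequence, the limits
\[
\rho(k,l)=\lim_n\|h_n(f_{l,n}-f_{k,n})\|\qquad(k<l)
\]
all exist. Put $\rho_k=\sup_{l>k}\rho(k,l)$.

\smallskip
\noindent\emph{Case 1: $\rho_k\to0$.}
Choose $n_1<n_2<\cdots$ such that
\[
\|h_{n_l}(f_{l,n_l}-f_{k,n_l})\|\le\rho_k+1/k\qquad(k<l).
\]
By \eqref{small}, the projections $r_l=s-f_{l,n_l}=(s-g_l)+(g_l-f_{l,n_l})$ tend strongly to $0$. Also $h_{n_l}r_l^\perp=h_{n_l}f_{l,n_l}$. Let $p_m\downarrow0$ and fix $k$. Using \eqref{bounded} with $d=f_{\min(k,l),n_l}$, we obtain
\[
\sup_l\|h_{n_l}r_l^\perp p_m\|^\alpha\le(\rho_k+1/k)^\alpha+t_k^\alpha\|g_kp_m\|^\alpha .
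\]
Letting $m\to\infty$ and then $k\to\infty$ proves the claim in this case.

\smallskip
\noindent\emph{Case 2: $\rho_k\not\to0$.}
We show that this case does not occur. There are $\epsilon>0$ and $k_1<l_1<k_2<l_2<\cdots$ with $\rho(k_j,l_j)>\epsilon$. For each $n$, the projections $d_{j,n}=f_{l_j,n}-f_{k_j,n}$ are orthogonal. Pass to a subsequence in $n$ along which all the limits $\beta(i,j)=\lim_n\|d_{j,n}h_nd_{i,n}\|_2$ exist. By \eqref{bounded},
\[
\sum_j\|d_{j,n}h_nd_{i,n}\|_2^2\le\|h_nd_{i,n}\|_2^2\le t_{l_i}^2\tau(g_{l_i}),
\]
so $\sum_j\beta(i,j)^2<\infty$ for each $i$. It follows that
\begin{equation}\label{offdiag}
\lim_{j\to\infty}\limsup_{n\to\infty}\|d_{j,n}h_nd_{i,n}\|=0\qquad\text{for each }i.
\end{equation}
Indeed, otherwise we could select $b_m=d_{j_m,n_m}h_{n_m}d_{i,n_m}$ with $\inf_m\|b_m\|>0$ and $\|b_m\|_2\to0$. Since $\|b_m\|_\infty\le t_{l_i}$, the $b_m$ tend strongly to $0$. But $b_m=b_mg_{l_i}$ and $g_{l_i}\in X$, so $\|b_m\|\to0$ by Corollary~\ref{oc}.

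By \eqref{offdiag}, we can pass to a subsequence in $j$ such that
\[
\limsup_n\|d_{j,n}h_nd_{i,n}\|^\alpha<4^{-j}\qquad(i<j).
\]
We then pass to a subsequence in $n$ such that
\[
\|d_{j,n}h_nd_{i,n}\|^\alpha<4^{-j}\quad(i<j\le n),\qquad
\|h_nd_{j,n}\|>\epsilon\quad(j\le n).
\]
Put $x_{j,n}=d_{j,n}h_nd_{j,n}$. Then $0\le x_{j,n}\le t_{l_j}g_{l_j}$, and $\|x_{j,n}\|\ge\epsilon^2/\kappa$ by Proposition~\ref{cs}. Finally, with $D_n=\sum_{j\le n}d_{j,n}$,
\[
\Big\|\sum_{j\le n}x_{j,n}\Big\|^\alpha
\le\|D_nh_nD_n\|^\alpha+2\sum_{j\ge2}(j-1)4^{-j}\le2 .
\]
So $(x_{j,n})$ is a reduced dominated array, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{transfer}
If $X$ contains a reduced dominated array, then $X_\A$ contains a dominated array of the form
\begin{equation}\label{simple}
x_{j,n}=\sum_{i\in I_j}\lambda_ie_{i,n}.
\end{equation}
Here $I_1<I_2<\cdots$ are finite intervals partitioning $\mathbb N$, and $\lambda_i>0$. For each $n$ the projections $e_{i,n}\in\A$ are orthogonal (some may be zero). Moreover $e_{i,n}\le g_j$ for $i\in I_j$, where $(g_j)$ is an increasing sequence of projections of finite trace in $X_\A$.
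\end{lemma}

\begin{proof}
Let $x_{j,n}\le t_jg_j$ be a reduced array and put $\epsilon=\inf\|x_{j,n}\|$. Choose $\theta_j>0$ with $\|\theta_jg_j\|^\alpha\le\epsilon^\alpha/2$. Replace $x_{j,n}$ by $\theta_j\lfloor x_{j,n}/\theta_j\rfloor$, defined by functional calculus. This subtracts an operator between $0$ and $\theta_jg_j$, so we still have a reduced array. It has the form \eqref{simple}, except that its projections need not lie in $\A$.

By Lemma~\ref{masa} and \eqref{cancel}, we can choose successively projections $g_1'\le g_2'\le\cdots$ in $\A$ with $g_j'\sim g_j$. Fix $n$. We choose orthogonal projections $e'_{i,n}\sim e_{i,n}$ in $\A$, with $e'_{i,n}\le g_j'$ for $i\in I_j$, by induction on $i$. This is possible by Lemma~\ref{masa}, since \eqref{cancel} gives, for $i\in I_j$,
\[
e_{i,n}\le g_j-\sum_{m<i}e_{m,n}\precsim g_j'-\sum_{m<i}e'_{m,n}.
\]
The sum of the partial isometries implementing these equivalences is a partial isometry $v_n$ with $v_ne_{i,n}v_n^*=e'_{i,n}$ and $v_n^*e'_{i,n}v_n=e_{i,n}$. Conjugation by $v_n$ preserves the quasi-norms in (b). So $(v_nx_{j,n}v_n^*)$ is the required array.
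\end{proof}

\begin{lemma}\label{limit}
If $X=E(\M,\tau)$ contains a reduced dominated array, then it contains a disjoint $c_0$-sequence whose terms have supports of finite trace.
\end{lemma}

\begin{proof}
By Lemma~\ref{notoc} we may assume that $X$ is order continuous. Take the array \eqref{simple}. Write $\bigvee g_j=a+c$, where $a$ is the sum of the countably many atoms of $\A$ below $\bigvee g_j$. Since $\A c$ has no atoms, it contains an increasing family of projections $(r_t)_{t\ge0}$ with $\tau(r_t)=\min(t,\tau(c))$ and $r_{\tau(g_jc)}=g_jc$ for all $j$. Put
\[
\sigma(i,n)=\sum_{m\le i}\tau(e_{m,n}c),\qquad
e'_{i,n}=e_{i,n}a+r_{\sigma(i,n)}-r_{\sigma(i-1,n)} .
\]
For $i\in I_j$ we have $\sigma(i,n)\le\tau(g_jc)$, so $e'_{i,n}\le g_j$. For each $n$ the $e'_{i,n}$ are orthogonal, and $\tau(e'_{i,n})=\tau(e_{i,n})$. By symmetry of $E$, the elements $x'_{j,n}=\sum_{i\in I_j}\lambda_ie'_{i,n}$ again form a dominated array.

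Choose a subsequence in $n$ along which every $\sigma(i,n)$ converges and $e_{i,n}b$ is eventually constant for every $i$ and every atom $b\le a$. Along it, each $e'_{i,n}$ converges strongly to a projection $e_i$, and the $e_i$ are orthogonal. For $i\in I_j$ we have $e'_{i,n}-e_i=(e'_{i,n}-e_i)g_j$, so the convergence holds in $X$ by Corollary~\ref{oc}. Thus $x'_{j,n}\to w_j=\sum_{i\in I_j}\lambda_ie_i$ in $X$. Consequently $\inf_j\|w_j\|>0$, and for every $J$
\[
\Big\|\sum_{j\le J}w_j\Big\|\le\sup_n\Big\|\sum_{j\le n}x'_{j,n}\Big\|<\infty .\qedhere
\]
\end{proof}

The last lemma uses the fact that $L^p(\M,\tau)$ has cotype $2$ for $0<p<1$ (see \cite[Section 5]{PX}; this also follows from the Khintchine inequalities of \cite{PR}). In particular, all finite sequences in $L^p(\M,\tau)$ satisfy
\begin{equation}\label{cotype}
\Big(\sum_n\|x_n\|_p^2\Big)^{1/2}\le C_p\max_{\pm}\Big\|\sum_n\pm x_n\Big\|_p .
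\end{equation}

\begin{lemma}\label{czero}
If $X=E(\M,\tau)$ has the strong splitting property, then it does not contain $c_0$.
\end{lemma}

\begin{proof}
The Aoki-Rolewicz theorem for $E$ gives $\beta\in(0,1]$ and $C$ such that $\|\chi_{(0,1)}\|_E\le CN^{1/\beta}\|\chi_{(0,1/N)}\|_E$ for all $N$. Since $\mu_t(x)\chi_{(0,t)}\le\mu(x)$, we get
\begin{equation}\label{growth}
\mu_t(x)\le C't^{-1/\beta}\|x\|\qquad(x\in X,\ 0<t\le1).
\end{equation}
Fix $0<p<\beta$. If $g$ is a projection of finite trace, then $\mu(xg)\le\mu(x)\chi_{(0,\tau(g))}$. So $x\mapsto xg$ is bounded from $X$ into $L^p(\M,\tau)$.

Suppose $(x_n)$ is equivalent to the unit vector basis of $c_0$. Passing to a subsequence, there are orthogonal projections $e_n$ such that $\{e_n^\perp x_n\}$ is left and $\{x_ne_n^\perp\}$ is right equi-integrable. We show that $v_n=x_ne_n^\perp$ tends to $0$.

Let $\tau(g)<\infty$. By \eqref{cotype}, $\|x_ng\|_p\to0$. Also $\|e_ng\|_2\to0$ and $\mu_{2t}(x_ne_ng)\le\mu_t(x_n)\mu_t(e_ng)$. With \eqref{growth}, this shows that $v_ng=x_ng-x_ne_ng\to0$ in measure. Hence for $\theta>0$ the projections $r_n=e^{|v_ng|}(\theta,\infty)\le g$ satisfy $\tau(r_n)\to0$. As $\|v_n(g-r_n)\|_\infty\le\theta$,
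\[
\|v_ng\|^\alpha\le\theta^\alpha\|g\|^\alpha+\|v_nr_n\|^\alpha .
\]
The last term tends to $0$ by Corollary~\ref{oc}. Thus $\|v_ng\|\to0$. Now take a $\sigma$-finite $s$ with $v_n=v_ns$ for all $n$, and projections $g_k\uparrow s$ of finite trace. Right equi-integrability gives $\sup_n\|v_n(s-g_k)\|\to0$. Therefore $\|v_n\|\to0$.

Taking adjoints, $\|e_n^\perp x_n\|\to0$ as well. So, with $z_n=e_nx_ne_n$, we may pass to a subsequence for which $\sum\|x_n-z_n\|^\alpha<\infty$ and $\inf\|z_n\|>0$. The partial sums of $\sum z_n$ are then bounded. Since $|\sum_{n\le N}z_n|=\sum_{n\le N}|z_n|$, the $|z_n|$ form a disjoint $c_0$-sequence. This contradicts Lemma~\ref{necessity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We saw after Definition~\ref{split} that (ii) implies (i). By Lemmas~\ref{necessity} and~\ref{sufficiency}, conditions (i), (ii), (iii) are equivalent to each other and to the absence of reduced arrays, and they imply order continuity. The same applies to $X_\A$ over $\A$. An array in $X_\A$ is an array in $X$, so Lemma~\ref{transfer} gives the equivalence with (iv).

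In the symmetric case, (ii) implies (v) by Lemma~\ref{czero}, and (v) implies (vi). By Lemma~\ref{limit}, (vi) excludes reduced arrays.
\end{proof}

In terms of $E$ alone, the theorem takes the following form.

\begin{corollary}\label{symm}
Let $E$ be a symmetric quasi-Banach function space on $\R^+$. Then $E(\M,\tau)$ has the splitting property for every $(\M,\tau)$ if and only if $E$ does not contain $c_0$. In that case no $E(\M,\tau)$ contains $c_0$. Moreover, every bounded sequence in $E(\M,\tau)$ has a subsequence $(x_k)$ for which there are orthogonal projections $e_k$ such that, in
\[
x_k=e_k^\perp x_ke_k^\perp+e_k^\perp x_ke_k+e_kx_ke_k^\perp+e_kx_ke_k,
\]
the first terms are both left and right equi-integrable, the second are left equi-integrable, and the third are right equi-integrable.
\end{corollary}

\begin{proof}
For necessity, apply Theorem~\ref{main} to $\M=L^\infty(\R^+)$. Conversely, suppose some $E(\M,\tau)$ fails the splitting property. By Lemmas~\ref{sufficiency} and~\ref{limit} it contains a disjoint $c_0$-sequence $(w_j)$ with supports of finite trace. Disjoint translates of the functions $\mu(w_j)$ form a disjoint $c_0$-sequence in $E$. The remaining assertions follow from (v) and (ii).
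\end{proof}

\begin{remarks}\label{rem}
(1) A lower $q$-estimate with $q<\infty$ excludes disjoint $c_0$-sequences in $E$. By the equivalence of (v) and (vi), Corollary~\ref{symm} therefore contains Theorems 3.1 and 3.7 of \cite{R1}.

(2) The inclusion is strict. For $0<p<\infty$ define $E_p$ by
\[
\|f\|^p=\int_0^\infty\mu_t(f)^p\,\frac{dt}{1+t}.
\]
Since $\log(1+Nt)/\log(1+t)\to1$ as $t\to\infty$, the indicators of $N$ disjoint sets of large equal measure show that $E_p$ has no finite lower estimate, under any equivalent quasi-norm. On the other hand, let $w_j\ge0$ be disjoint with bounded partial sums. Then $w=\sum w_j\in E_p$ by monotone convergence, so $\{w>\lambda\}$ has finite measure for each $\lambda>0$. Hence $\mu(w_j)\to0$ pointwise, and $\|w_j\|\to0$ by dominated convergence. Thus Corollary~\ref{symm} applies to $E_p$.

The proof of \cite[Corollary 3.8]{R1} uses the assertion that a symmetric Banach space without $c_0$ has a finite lower estimate. The space $E_1$ is a counterexample to that step. The statement of that corollary is nevertheless true, by Corollary~\ref{symm}.

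(3) Without symmetry, (v) does not imply (i), as the reflexive lattices of \cite{FGJ} show.
\end{remarks}

\section{Kadec-Pe\l czy\'nski theorem for general von Neumann algebras}

We return to an arbitrary von Neumann algebra $\M$ and an abstract quasi-Banach bimodule $X$.

\begin{definition}
We say that $X$ has a \emph{left lower estimate} if there are $0<q,C<\infty$ such that $\sum_j\|e_jx\|^q\le C\|x\|^q$ for all $x\in X$ and all finite orthogonal families of projections $(e_j)$. A \emph{right lower estimate} is defined with $xe_j$ in place of $e_jx$.
\end{definition}

\begin{theorem}\label{general}
Let $X$ be an order continuous quasi-Banach bimodule over $\M$.
\begin{itemize}
\item[(i)] If $X$ has left and right lower estimates, then it has the strong splitting property. This is the case whenever $X$ does not contain the spaces $\ell^\infty_n$ uniformly.
\item[(ii)] Suppose that $X$ is a Banach bimodule and that $\M$ is a factor of type {\rm III}$_\lambda$, $0<\lambda\le1$, with separable predual. If $X$ has the splitting property, then it has left and right lower estimates.
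\end{itemize}
\end{theorem}

We first adapt a standard submultiplicativity argument.

\begin{lemma}\label{gamma}
If $X$ has no left lower estimate, then for every $n$ there are $x\in X$ with $\|x\|\le1$ and orthogonal projections $e_1,\dots,e_n$ with $\|e_jx\|\ge1/2$. The vectors $e_jx$ span a $2$-isomorphic copy of $\ell^\infty_n$.
\end{lemma}

\begin{proof}
Let $\gamma_n$ be the supremum of $\min_{j\le n}\|e_jx\|$ over $\|x\|\le1$ and orthogonal $e_1,\dots,e_n$. This sequence is non-increasing. Grouping $mn$ projections into $m$ blocks of length $n$ gives $\gamma_{mn}\le\gamma_m\gamma_n$. So if some $\gamma_n<1$, there are $C,\theta>0$ with $\gamma_n\le Cn^{-\theta}$ for all $n$. The $n$-th largest of the numbers $\|e_jx\|$ is at most $\gamma_n\|x\|$, and we get a left lower estimate for $q>1/\theta$. Hence $\gamma_n=1$ for all $n$. Finally,
\[
\tfrac12\max_j|t_j|\le\Big\|\sum_jt_je_jx\Big\|\le\max_j|t_j|
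\]
by the bimodule inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(i)]
As in \cite{R1,R2}, we remove projections on which the sequence is maximally concentrated. Here concentration is measured by a superadditive function, which makes the constant in the lower estimate irrelevant.

Let $(x_n)$ lie in the unit ball of $sXs$, where $s$ is the support of a normal state $\varphi$. For a projection $e\le s$, let $\Phi_n(e)$ be the supremum of $\sum_j\|e_jx_n\|^q$ over finite orthogonal families of projections $e_j\le e$. Then $\Phi_n\le C$, and
\begin{equation}\label{super}
\Phi_n(e)+\|dx_n\|^q\le\Phi_n(e+d)\qquad(d\le s-e).
\end{equation}
Put $m_n(k)=\sup\{\Phi_n(e):e\le s,\ \varphi(e)\le1/k\}$. Along a subsequence, $m(k)=\lim_nm_n(k)$ exists for every $k$. These numbers decrease to a limit $m$. Along a further subsequence there are projections $r_n\le s$ with $\varphi(r_n)\to0$ and $\Phi_n(r_n)\to m$. We show that $\{r_n^\perp x_n\}$ is left equi-integrable.

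Given $\epsilon>0$, fix $k$ with $m(k)<m+\epsilon^q$. For all large $n$ we have $\varphi(r_n)\le1/(2k)$ and $m_n(k)-\Phi_n(r_n)<\epsilon^q$. For these $n$, \eqref{super} gives
\begin{equation}\label{max}
\|dx_n\|\le\epsilon\quad\text{whenever }d\le s-r_n\text{ and }\varphi(d)\le1/(2k).
\end{equation}
Let $s\ge p_l\downarrow0$. Put $b=|p_l(s-r_n)|$ and $d=e^b(\epsilon,\infty)\le s-r_n$. Then
\[
\epsilon\,\varphi(d)^{1/2}\le\varphi(b^2)^{1/2}\le\varphi(p_l)^{1/2}+\varphi(r_n)^{1/2}.
\]
So \eqref{max} applies once $l$ and $n$ exceed some fixed integer, and then
\[
\|p_lr_n^\perp x_n\|^\alpha=\|bx_n\|^\alpha
\le\|bd^\perp x_n\|^\alpha+\|dx_n\|^\alpha\le2\epsilon^\alpha .
\]
Order continuity takes care of the finitely many remaining $n$. By Corollary~\ref{oc}, $\{r_n^\perp x_n\}$ is left equi-integrable. Repeat the argument on the right and apply Proposition~\ref{assemble}. The last assertion of (i) follows from Lemma~\ref{gamma} and its right-hand version.
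\end{proof}

For the converse we use a theorem of Connes and St\o rmer \cite{CS} for $\lambda=1$, and of Connes, Haagerup and St\o rmer \cite{CHS} in general. If $\M$ is a factor of type III$_\lambda$ with separable predual, then any two normal states satisfy
\begin{equation}\label{diam}
\inf_{u\text{ unitary}}\|\psi(u^*\cdot u)-\varphi\|\le2\,\frac{1-\sqrt\lambda}{1+\sqrt\lambda}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{general}(ii)]
By passing to the opposite algebra, it is enough to treat the left estimate. Suppose it fails. By Lemma~\ref{gamma} there are $x_n$ in the unit ball and orthogonal projections $e_{1,n},\dots,e_{n,n}$ such that $w_{j,n}=e_{j,n}x_n$ has norm at least $1/2$. Fix a normal state $\varphi$, and $\delta<1$ such that $2\delta$ exceeds the right side of \eqref{diam}.

Let $w=w_{j,n}$ and let $w^*\in X^*$ be a norming functional for $w$. The functional $\psi(a)=w^*(aw)/\|w\|$ satisfies $\|\psi\|=\psi(\one)=1$, so it is a state. It is completely additive by order continuity, hence normal. Choose a unitary $u=u_{j,n}$ with $\|\psi(u^*\cdot u)-\varphi\|\le2\delta$. The two states then differ by at most $\delta$ on each projection $a$, and so
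\begin{equation}\label{tight}
\|au_{j,n}w_{j,n}\|=\|u^*auw\|\ge\tfrac12\psi(u^*au)\ge\tfrac12(\varphi(a)-\delta).
\end{equation}

Let $(v_j)$ be isometries in $\M$ with orthogonal ranges. Then $v_j^*\to0$ strongly. Put
\[
U_n=\sum_{j\le n}v_ju_{j,n}e_{j,n},\qquad x_n'=U_nx_nv_n^* .
\]
Each $U_n$ is a partial isometry, so $\|x'_n\|\le1$. Split $x'_{n_k}=y_k+z_k$, with $z_k=f_kz_kf_k$ and the $f_k$ orthogonal. For $n=n_k\ge j$ we have $f_k^\perp U_nx_n=f_k^\perp y_kv_n$, whence
\begin{equation}\label{identity}
u_{j,n}w_{j,n}=v_j^*U_nx_n=v_j^*f_kU_nx_n+v_j^*f_k^\perp y_kv_n .
\end{equation}

Fix $0<\theta<(1-\delta)/2$. Let $a_{j,k}$ be the spectral projection of $v_j^*f_kv_j$ for $[0,\theta^2]$. Then $\|a_{j,k}v_j^*f_k\|_\infty\le\theta$, and $\varphi(a_{j,k}^\perp)\le\theta^{-2}\varphi(v_j^*f_kv_j)\to0$ as $k\to\infty$. Choose $k_1<k_2<\cdots$ with $\varphi(a_{j,k_j})\to1$. From \eqref{tight} and \eqref{identity},
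\[
\tfrac12\big(\varphi(a_{j,k_j})-\delta\big)\le\theta+\|v_j^*f_{k_j}^\perp\,y_{k_j}\,v_{n_{k_j}}\| .
\]
Both $v_j^*f_{k_j}^\perp$ and $v_{n_{k_j}}^*$ tend strongly to $0$. So the last term tends to $0$ by Corollary~\ref{oc}. This gives $(1-\delta)/2\le\theta$, a contradiction.
\end{proof}

The Haagerup spaces $L^p(\mathcal N)$, $0<p<\infty$, are order continuous and have finite cotype (see \cite{PX,RX}). Theorem~\ref{general}(i) thus recovers the splitting theorem of \cite{R2}. It applies equally when $L^p(\mathcal N)$ is viewed as a bimodule over any unital von Neumann subalgebra $\M\subset\mathcal N$, with all projections taken in $\M$.

The proof of (ii) needs both linear functionals and a bound less than $2$ in \eqref{diam}. We have not settled the remaining cases.

\medskip
\noindent\textbf{Problem:} \emph{Does Theorem~\ref{general}(ii) hold for quasi-Banach bimodules? Does it hold for any factor of type {\rm III}$_0$?}

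\end{document}
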